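\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{The Maximum Number of Stable Matchings in Sparse Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many stable matchings an instance can have when its graph of stably matchable pairs is sparse. We find the exact maximum for instances with $n$ matched pairs and $m\le 4n$ stably matchable pairs, whenever $n$ and $m$ are multiples of four, and we prove a tight bound of $2^{m/4}$ in terms of $m$ alone. In particular, $n$ students who each list at most four residencies have at most $10^{n/4}$ stable matchings, whatever the capacities of the residencies, so the construction of Irving and Leather is optimal at this list length. These results follow from a single inequality in the degrees of the graph, for which we also determine the cases of equality. Knuth's problem for unrestricted lists remains open.
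\end{abstract}

\section{Introduction}

In the stable matching problem, each student ranks some of the residencies, and each residency ranks some of the students. A matching of mutually acceptable pairs is \emph{stable} if no acceptable pair would both rather have each other than keep their outcomes in the matching. At least one stable matching always exists~\cite{GS}, and there may be exponentially many. In 1976, Knuth asked for the largest possible number, with $n$ elements on each side~\cite{Knuth}. The best known construction, by Irving and Leather~\cite{IL}, has roughly $2.28^n$ stable matchings. It uses all $n^2$ pairs. In many markets, by contrast, each student lists only a few options.

A convenient measure of sparsity is the \emph{graph of stably matchable pairs}, studied by Eppstein~\cite{Epp}, whose edges are the pairs that occur in at least one stable matching. Short preference lists make this graph sparse, although it can also be sparse when the lists are long. Sparsity alone does not simplify the structure of the stable matchings: Eppstein showed that every finite distributive lattice arises from a graph of maximum degree three. He also noted that a graph with $m$ edges has at most $6^{m/9}$ perfect matchings, and that this does not give a tight bound for stable matchings.

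Here we ask how large the lattice of stable matchings can be, given the size of its graph. What is the correct bound in terms of $m$? What happens when every student has three or four options? Can a large instance with short lists do better than a disjoint union of small Irving--Leather instances?

\subsection{New results}

Throughout, $n$ is the number of pairs in each stable matching and $m$ is the number of stably matchable pairs. Our bounds use the function
\[
g(1)=1,\qquad g(2)=4,\qquad g(d)=7\,(10/7)^{d-3}\quad(d\ge 3).
\]
Its first four values are $1,4,7,10$. We prove the following.

\begin{itemize}
\item In Section~\ref{sec:upper} we show that the number of stable matchings is at most
\[
\prod_v g(d_v)^{1/8},
\]
where $d_v$ ranges over the nonzero degrees of the graph of stably matchable pairs (Theorem~\ref{thm:main}). Equality can hold only when every nontrivial component of the graph is a single edge, a $4$-cycle, a cube, or $K_{4,4}$ (Theorem~\ref{thm:equality}).

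\item In Section~\ref{sec:sparse} we deduce the exact maximum number of stable matchings for all multiples of four $n$ and $m$ with $n\le m\le 4n$ (Theorem~\ref{thm:sparse}). In particular, for $d\le 4$, lists of length at most $d$ on one side allow $(3d-2)^{n/4}$ stable matchings and no more (Corollary~\ref{cor:lists}). For every instance, sparse or not, the number is at most $2^{m/4}$, and this is tight (Corollary~\ref{cor:edges}).

\item In Section~\ref{sec:capacity} we show that the same bounds in terms of $n$ and $m$ hold when residencies can accept more than one student (Theorem~\ref{thm:capacity}).
\end{itemize}

These results solve the sparse case of Knuth's problem, and fall short of the problem itself. We do not determine the maximum when $m>4n$, and we do not improve either of the known bounds for unrestricted lists.

\subsection{Related work}

The construction of Irving and Leather applies when $n$ is a power of two; Thurber extended it to all $n$ at the cost of a polynomial factor~\cite{Thurber}. Karlin, Oveis Gharan, and Weber proved the first singly exponential upper bound~\cite{KOW}. Palmer and P\'alv\"olgyi improved it by an entropy argument~\cite{PP}, and Kawarabayashi, Wada, and Yoneda refined that argument to obtain $2.999^n$~\cite{KWY}. Exact values have been found for small $n$ by computer; see~\cite{KWY} for a survey. The value ten for $n=4$, established in this way by Eilers, is also a special case of our bound. Our inequality has the same form as Br\'egman's bound on perfect matchings~\cite{Bregman}, which gives $24^{n/4}$ for lists of length four.

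The closest earlier result is a theorem of Kahn on antichains~\cite{Kahn}. For a graded partial order with $h$ levels of size $M$, in which the covering relations between consecutive levels form a $k$-regular graph, it bounds the number of antichains by $(h2^k-h+1)^{M/k}$. Taking $k=2$, $h=d-1$, and $M=n/2$ gives $(3d-2)^{n/4}$ for instances whose rotations are all $4$-cycles, arranged in full layers. We take from Kahn's work the use of entropy on elements with a common neighbor, and the telescoping of the resulting estimates. For general instances, however, the degrees may be irregular, the rotations may be long, and their order need not be graded or of bounded height. We replace the grading by a switching argument. We remove long rotations by branching against a potential function, in the manner of the measure-and-conquer method for exponential algorithms~\cite{FGK}.

\section{Preliminaries}

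We use the following standard facts, for which see~\cite{IL,GI}. Our terminology follows~\cite{Epp}.
\begin{itemize}
\item All stable matchings cover the same elements. We discard the other elements, which are isolated in the graph of stably matchable pairs. What remains has $2n$ vertices and $m$ edges.
\item There is a \emph{bottom} stable matching $\bot$, best for all students, and a \emph{top} stable matching $\top$, best for all residencies.
\item There is a partially ordered set of cycles in the graph, called \emph{rotations}, each of which alternates between \emph{lower} and \emph{upper} edges. The stable matchings correspond one-to-one with the downward closed sets of rotations. The matching for such a set is obtained from $\bot$ by going through the set in order, replacing the lower edges of each rotation by its upper edges.
\item Regard the edges of $\bot$ as upper edges of $\bot$, and the edges of $\top$ as lower edges of $\top$. Then each stably matchable pair is an upper edge exactly once and a lower edge exactly once. If it is upper in one rotation and lower in another, then the first rotation precedes the second.
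\end{itemize}

We keep only the order relations that come from shared edges. Thus, a \emph{rotation system} $P$ consists of a simple bipartite graph, two perfect matchings $\bot$ and $\top$, and a set of cycles (rotations) with edges labeled alternately as lower and upper, subject to two conditions. First, every edge is an upper edge of exactly one rotation or of $\bot$, called its \emph{source}, and a lower edge of exactly one rotation or of $\top$, called its \emph{target}. Second, call a rotation $a$ a \emph{parent} of a rotation $b$, and $b$ a \emph{child} of $a$, when some edge has source $a$ and target $b$; this relation must be acyclic. A \emph{lower set} is a set of rotations that contains the parents of all its members. We write $Z(P)$ for the number of lower sets, and define
\[
\Phi(P)=\prod_v g(d_v)^{1/8}.
\]
A rotation is \emph{short} if it is a $4$-cycle, and \emph{long} otherwise.

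\begin{observation}
\label{obs:chain}
At a vertex of degree $d$ in a rotation system, the edges can be numbered $e_1,\dots,e_d$ and the rotations $\rho_1,\dots,\rho_{d-1}$ so that $e_1\in\bot$, $e_d\in\top$, and $\rho_j$ has lower edge $e_j$ and upper edge $e_{j+1}$.
\end{observation}

\begin{proof}
Each rotation through the vertex links its lower edge there to its upper edge there. Each edge gets at most one predecessor and at most one successor, and by acyclicity these links form paths. Only the edge of $\bot$ has no predecessor, so there is only one path.
\end{proof}

\begin{lemma}
\label{lem:systems}
The graph of stably matchable pairs of any instance carries a rotation system $P$ such that the instance has at most $Z(P)$ stable matchings. Conversely, the graph of any rotation system $P$ is the graph of stably matchable pairs of an instance with at least $Z(P)$ stable matchings.
\end{lemma}

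\begin{proof}
The first statement follows from the facts above, because dropping order relations can only add lower sets. For the second, make only the edges acceptable. Let students prefer earlier edges in the numbering of Observation~\ref{obs:chain}, and let residencies prefer later ones. For a lower set $D$, take the edges whose source is in $D\cup\{\bot\}$ and whose target is not in $D$. Because $D$ contains an initial segment of the rotations at each vertex, these edges form a perfect matching, and this matching determines $D$. For any other edge, either its source is a rotation outside $D$, and its student has a better match, or its target is in $D$, and its residency has a better match. So the matching is stable. Every edge occurs in one of these matchings: take $D$ to consist of its source and the ancestors of its source, or take $D$ to be empty if the source is $\bot$.
\end{proof}

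We will need the following properties of $g$.

\begin{lemma}
\label{lem:g}
For all positive integers $d$, $j$, and $k$:
\begin{enumerate}
\item[(a)] $g(d)\le 0.7\,g(d+1)$.
\item[(b)] $g(d+1)\ge g(d)+3$ and $\sqrt{g(d+1)}>\sqrt{g(d)}+\frac12$.
\item[(c)] If $x=g(j)/g(j+k)$ and $y=g(k)/g(j+k)$, then $x+y<1$. Moreover, $x^{3/4}+y^{3/4}<1$ unless $j=k=2$, in which case $x^{3/4}+y^{3/4}<1.006$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratios of consecutive values are $4,\frac74,\frac{10}7,\frac{10}7,\dots$, giving (a). Both parts of (b) hold for $d\le3$, the closest case being $\sqrt{10}-\sqrt7>0.51$, and both differences increase from there on.

For (c), let $G=g^{3/4}$, so that $G(1)=1$, $2.82<G(2)<2.83$, $G(3)>4.3$, and $G(d+1)>1.3\,G(d)$. Assume $j\le k$. These values show that $G(j)+G(k)<G(j+k)$ when $(j,k)$ is $(1,1)$ or $(1,2)$. For $k\ge3$ we have $G(j+k)-G(k)>(1.3^j-1)G(k)$. The right side is greater than $1.29$ for $j=1$, greater than $2.96$ for $j=2$, and greater than $G(k)$ for $j\ge3$, so it always exceeds $G(j)$. In all these cases $x+y\le x^{3/4}+y^{3/4}<1$. Finally, if $j=k=2$ then $x=y=0.4$, and $0.4^{3/4}<0.503$.
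\end{proof}

All logarithms are natural. We write $H$ for entropy, and use the chain rule and the fact that conditioning cannot increase entropy. We also use the consequence of Jensen's inequality that, for a $0$--$1$ random variable $X$ and positive numbers $s$ and $t$,
\begin{equation}
\label{eq:jensen}
H(X)+\Pr[X=1]\log t+\Pr[X=0]\log s\le\log(s+t).
\end{equation}

\section{Which sparse instances have many stable matchings?}
\label{sec:lower}

The examples that match our bounds are truncations of the Irving--Leather instance of size four.

\begin{lemma}
\label{lem:blocks}
For each $d\in\{1,2,3,4\}$ there is an instance $B_d$ with four students, four residencies, lists of length $d$, a $d$-regular graph of stably matchable pairs, and at least $g(d)=3d-2$ stable matchings.
\end{lemma}

\begin{proof}
Number the students and the residencies from $0$ to $3$. For $0\le j<d$, let $M_j$ match student $i$ to residency $i\oplus j$, where $\oplus$ is bitwise exclusive or. Take $\bot=M_0$ and $\top=M_{d-1}$. For $1\le j<d$, the union $M_{j-1}\cup M_j$ consists of two $4$-cycles, which we use as the $j$th layer of rotations, with lower edges in $M_{j-1}$.

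The first and third layers group the students as $\{0,1\},\{2,3\}$, and the second groups them as $\{0,3\},\{1,2\}$. So each rotation is a parent of both rotations in the next layer. A nonempty lower set is determined by the last layer that it meets and by a nonempty subset of that layer. There are therefore $1+3(d-1)$ lower sets, and Lemma~\ref{lem:systems} provides the instance.
\end{proof}

The graphs of $B_1$, $B_2$, $B_3$, and $B_4$ are four disjoint edges, two disjoint $4$-cycles, the cube, and $K_{4,4}$. Numbers of stable matchings multiply under disjoint union.

\section{How does the graph limit the number of stable matchings?}
\label{sec:upper}

In this section we prove that $Z(P)\le\Phi(P)$ for every rotation system $P$. We treat long and short rotations by different methods.

\subsection{Long rotations}

For a rotation $\rho$ of $P$, form $P_0$ by deleting $\rho$, its descendants, and all of their upper edges. Form $P_1$ by deleting $\rho$, its ancestors, and all of their lower edges. At each vertex, $P_0$ keeps a nonempty initial segment of the edges and $P_1$ keeps a nonempty final segment. Both are rotation systems on the same vertices as $P$, with top and bottom matchings given by the ends of these segments. The lower sets of $P$ that omit $\rho$ are the lower sets of $P_0$, and those that contain $\rho$ correspond to the lower sets of $P_1$. Therefore,
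\begin{equation}
\label{eq:branch}
Z(P)=Z(P_0)+Z(P_1).
\end{equation}

\begin{lemma}
\label{lem:long}
If $\rho$ is long, then $\Phi(P_0)+\Phi(P_1)<\Phi(P)$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is the $j_v$th rotation at its vertex $v$. Then $v$ has degree $j_v$ in $P_0$ and degree $d_v-j_v$ in $P_1$. Define
\[
x_v=\frac{g(j_v)}{g(d_v)},\qquad y_v=\frac{g(d_v-j_v)}{g(d_v)},\qquad
X=\prod_{v\in\rho}x_v^{1/8},\qquad Y=\prod_{v\in\rho}y_v^{1/8}.
\]
No degree increases, so $\Phi(P_0)\le X\Phi(P)$ and $\Phi(P_1)\le Y\Phi(P)$.

If $\rho$ has at least eight vertices, keep any eight of the factors in $X$ and $Y$, the others being less than one. H\"older's inequality and Lemma~\ref{lem:g}(c) give $X+Y\le\prod(x_v+y_v)^{1/8}<1$.

If $\rho$ has six vertices, H\"older's inequality gives
\[
X+Y\le\prod_{v\in\rho}\bigl(x_v^{3/4}+y_v^{3/4}\bigr)^{1/6}.
\]
By Lemma~\ref{lem:g}(c), this is less than one unless some vertex $v$ has $d_v=4$ and $j_v=2$, and it is less than $1.006$ in any case. Such a vertex $v$ has four distinct neighbors, and $\rho$ has only three vertices on the opposite side of the bipartition. So $v$ has a neighbor $z$ outside $\rho$. The edge $vz$ is the first or the last edge at $v$, and is therefore deleted in $P_1$ or in $P_0$. By symmetry, assume that it is deleted in $P_0$. Then the degree of $z$ drops, and Lemma~\ref{lem:g}(a) gives $\Phi(P_0)\le 0.7^{1/8}X\Phi(P)<0.96\,X\Phi(P)$. The same lemma gives $Y\le0.7^{6/8}<0.77$. Hence
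\[
\frac{\Phi(P_0)+\Phi(P_1)}{\Phi(P)}<0.96(X+Y)+0.04\,Y<0.96\cdot1.006+0.04\cdot0.77<1.\qedhere
\]
\end{proof}

\subsection{Short rotations}

Throughout this subsection, all rotations of $P$ are short. Because the graph is simple, the parent relation has no doubled links and no triangles.

\begin{lemma}
\label{lem:triangle}
If the two lower edges of a rotation $\sigma$ have rotations $a$ and $b$ as their sources, then $a\ne b$, and neither of $a$ and $b$ is a parent of the other.
\end{lemma}

\begin{proof}
Let the two edges be $e$, with source $a$, and $f$, with source $b$. If $a=b$, then $a$ and $\sigma$ have the same four vertices and hence the same four edges. The upper edges of $\sigma$ are then lower edges of $a$, contradicting acyclicity.

If $a$ is a parent of $b$, then the other upper edge $e'$ of $a$ is a lower edge of $b$. In the $4$-cycle $b$, the edges $e'$ and $f$ share a vertex $u$. Let $u'$ be the endpoint of $e$ on the opposite side of the bipartition from $u$. Then $uu'$ joins $e'$ to $e$, so it is a lower edge of $a$. It also joins $f$ to $e$, so it is an upper edge of $\sigma$. This again contradicts acyclicity. The case that $b$ is a parent of $a$ is symmetric.
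\end{proof}

Let $D$ be a uniformly random lower set. For a rotation $a$, let $X_a$ be the event that $a\in D$, and let $R_a$ be the event that $a$ is \emph{ready}, meaning that all its parents are in $D$. We identify events with their indicator variables. Note that $X_a$ implies $R_a$, and that $r_a=\Pr[R_a]$ is positive. Fix a linear order of the rotations in which parents precede their children, and let $H_a$ be the entropy of $X_a$ conditioned on the variables of all earlier rotations. Then
\begin{equation}
\label{eq:chain}
\log Z(P)=\sum_a H_a.
\end{equation}
The earlier variables determine $R_a$, so $H_a\le H(X_a\mid R_a)$. Applying~\eqref{eq:jensen} conditionally on $R_a$ gives, for all $s,t>0$,
\begin{equation}
\label{eq:single}
H_a+\Pr[X_a]\log t+\Pr[R_a\wedge\neg X_a]\log s\le r_a\log(s+t).
\end{equation}

The next lemma is the main step. In a graded order we could reveal the two parents of a rotation together, already knowing whether each one is ready. In general, the first parent must be revealed before we know whether the second is ready. We pay for this missing information by an injection between lower sets.

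\begin{lemma}
\label{lem:pair}
Let $a$ and $b$ be the two parents of a rotation, and let $\alpha,\beta\ge4$. Then
\[
2H_a+2H_b+\Pr[X_a\wedge X_b]\log(\alpha\beta)\le r_a\log(\alpha+3)+r_b\log(\beta+3).
\]
If equality holds, then $R_a$ and $R_b$ are the same event.
\end{lemma}

\begin{proof}
By symmetry, assume that $a$ is earlier than $b$. Define
\[
A=\sqrt{\alpha\beta},\qquad t=\frac{1+A}{\sqrt{\beta+3}},\qquad u=\frac{2}{\sqrt{\beta+3}},\qquad s=\max\{u,1/t\}.
\]
We have $u<1$. We also have $2\le t^2\le\alpha+\frac13$: the lower bound holds because $(1+2\sqrt\beta)^2\ge2(\beta+3)$, and the upper bound is the Cauchy--Schwarz inequality $(1+\sqrt{\alpha\beta})^2\le(\frac13+\alpha)(3+\beta)$. It follows that
\begin{equation}
\label{eq:st}
t+u=\frac{\sqrt{\alpha\beta}+3}{\sqrt{\beta+3}}\le\sqrt{\alpha+3}
\qquad\text{and}\qquad
\Bigl(t+\frac1t\Bigr)^2\le\alpha+\frac13+2+\frac12<\alpha+3,
\end{equation}
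again using Cauchy--Schwarz for the first inequality. Thus $s+t\le\sqrt{\alpha+3}$.

Both $X_a$ and $R_b$ are determined by the rotations earlier than $b$, so $H_b\le H(X_b\mid X_a,R_b)$. When $b$ is not ready, $X_b$ has no entropy. When $b$ is ready, we apply~\eqref{eq:jensen} with weights $1$ and $A$ if $a\in D$, and with weights $1$ and $1$ if not. This gives
\[
H_b+\Pr[X_a\wedge X_b]\log A\le\Pr[R_b\wedge X_a]\log(1+A)+\Pr[R_b\wedge\neg X_a]\log2.
\]
Let $E$ be the event $R_a\wedge\neg X_a$. Subtracting $\frac{r_b}2\log(\beta+3)$ from both sides, we obtain
\begin{align}
Q&:=H_b+\Pr[X_a\wedge X_b]\log A-\frac{r_b}2\log(\beta+3)\notag\\
&\le\Pr[R_b\wedge X_a]\log t+\Pr[R_b\wedge\neg X_a]\log u\notag\\
&\le\Pr[R_b\wedge X_a]\log t+\Pr[R_b\wedge E]\log u.\label{eq:drop}
\end{align}

Now consider a lower set in which $a$ is ready and absent, and $b$ is not ready. Adding $a$ to it produces another lower set. By Lemma~\ref{lem:triangle}, $a$ is not a parent of $b$, so $b$ is still not ready. This map is one-to-one, and therefore
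\begin{equation}
\label{eq:switch}
\Pr[\neg R_b\wedge X_a]\ge\Pr[\neg R_b\wedge E].
\end{equation}
Because $t>1$, combining \eqref{eq:drop} and \eqref{eq:switch} gives
\begin{align}
Q&\le\Pr[X_a]\log t+\Pr[\neg R_b\wedge E]\log(1/t)+\Pr[R_b\wedge E]\log u\notag\\
&\le\Pr[X_a]\log t+\Pr[E]\log s.\label{eq:max}
\end{align}
By \eqref{eq:single} we conclude that $H_a+Q\le r_a\log(s+t)\le\frac{r_a}2\log(\alpha+3)$, which is the stated inequality divided by two.

Suppose that equality holds throughout. Then $s+t=\sqrt{\alpha+3}$, so \eqref{eq:st} shows that $s=u>1/t$. Equality in \eqref{eq:max} forces $\Pr[\neg R_b\wedge E]=0$, and equality in \eqref{eq:switch} then forces $\Pr[\neg R_b\wedge X_a]=0$. So $R_a$ implies $R_b$. Equality in \eqref{eq:drop} forces $\Pr[R_b\wedge\neg R_a]=0$, giving the converse.
\end{proof}

We combine these estimates using weights that telescope along the sequence of edges at each vertex.

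\begin{lemma}
\label{lem:short}
If all rotations of $P$ are short, then $Z(P)\le\Phi(P)$. If equality holds, then no rotation has exactly one lower edge in $\bot$, and any two rotations with a common child have the same ancestors.
\end{lemma}

\begin{proof}
For an edge $e=uv$, let $k$ be the number of edges at $u$ from $e$ onward in the numbering of Observation~\ref{obs:chain}, including $e$ itself, and let $\ell$ be the corresponding number at $v$. Define
\[
w(e)=\sqrt{g(k)\,g(\ell)},\qquad w^+(e)=\sqrt{g(k+1)\,g(\ell+1)}.
\]
If $e\in\top$ then $w(e)=1$ and $w^+(e)=4$; otherwise $k,\ell\ge2$ and $w(e)\ge4$. Lemma~\ref{lem:g}(b), together with the inequality $\sqrt{(x+c)(y+c)}\ge\sqrt{xy}+c$, gives
\begin{equation}
\label{eq:weights}
w^+(e)\ge w(e)+3\qquad\text{and}\qquad\sqrt{w^+(e)}>\sqrt{w(e)}+\tfrac12.
\end{equation}
For a rotation $a$, let $W_a$ be the product of $w$ over its two lower edges. Each vertex of $a$ lies on one lower edge and on the upper edge that follows it, so $W_a$ is also the product of $w^+$ over the two upper edges. The product of $w$ over the edges of $\bot$ is $\Phi(P)^4$.

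Give each edge a charge
\[
c(e)=\begin{cases}
2H_a-r_a\log w^+(e)&\text{if the source of $e$ is a rotation $a$,}\\
-\log w(e)&\text{if $e\in\bot$.}
\end{cases}
\]
Every rotation is the source of two edges. By \eqref{eq:chain} and the two product identities,
\[
4\log\frac{Z(P)}{\Phi(P)}=\sum_e c(e)+\sum_\sigma r_\sigma\log W_\sigma.
\]
We group the right side by the targets of the edges. An edge of $\top$ has charge zero if it is also in $\bot$. Otherwise, its charge is $2H_a-r_a\log4$, which is at most zero by \eqref{eq:single} with $s=t=1$. It remains to show, for each rotation $\sigma$ with lower edges $e$ and $f$, that
\begin{equation}
\label{eq:local}
c(e)+c(f)+r_\sigma\log\bigl(w(e)w(f)\bigr)\le0.
\end{equation}
There are three cases.
\begin{itemize}
\item If $e$ and $f$ are both in $\bot$, then $r_\sigma=1$ and the left side is zero.

\item If $f\in\bot$ and the source of $e$ is a rotation $a$, then $r_\sigma=\Pr[X_a]$. Let $A=\sqrt{w(e)w(f)}$. Because $w(f)\ge4$, \eqref{eq:weights} gives
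\[
1+A\le\sqrt{w(f)}\,\Bigl(\sqrt{w(e)}+\tfrac12\Bigr)<\sqrt{w(f)\,w^+(e)}.
\]
By \eqref{eq:single} with $s=1$ and $t=A$,
\[
2H_a+r_\sigma\log\bigl(w(e)w(f)\bigr)\le2r_a\log(1+A)<r_a\log w^+(e)+\log w(f).
\]
So \eqref{eq:local} holds, and is strict.

\item If the sources of $e$ and $f$ are rotations $a$ and $b$, then they are distinct by Lemma~\ref{lem:triangle}, and $r_\sigma=\Pr[X_a\wedge X_b]$. In this case \eqref{eq:local} follows from \eqref{eq:weights} and Lemma~\ref{lem:pair}, with $\alpha=w(e)$ and $\beta=w(f)$.
\end{itemize}
This proves that $Z(P)\le\Phi(P)$. If equality holds, the second case cannot occur, and $R_a=R_b$ in each occurrence of the third case. The smallest lower set in which a rotation is ready is the set of its ancestors, so $a$ and $b$ have the same ancestors.
\end{proof}

\subsection{The overall bound}

\begin{theorem}
\label{thm:main}
Every rotation system $P$ has $Z(P)\le\Phi(P)$. Consequently, every stable matching instance has at most $\prod_v g(d_v)^{1/8}$ stable matchings, where the product is over the non-isolated vertices of its graph of stably matchable pairs.
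\end{theorem}

\begin{proof}
We use induction on the number of rotations. If there is no long rotation, Lemma~\ref{lem:short} applies. Otherwise, branch on a long rotation. By \eqref{eq:branch}, the induction hypothesis, and Lemma~\ref{lem:long},
\[
Z(P)=Z(P_0)+Z(P_1)\le\Phi(P_0)+\Phi(P_1)<\Phi(P).
\]
The statement about stable matchings follows from Lemma~\ref{lem:systems}.
\end{proof}

In particular, each instance $B_d$ has exactly $3d-2$ stable matchings. The components of these instances provide the only graphs on which the bound is attained.

\begin{theorem}
\label{thm:equality}
If an instance attains the bound of Theorem~\ref{thm:main}, then every nontrivial component of its graph of stably matchable pairs is a single edge, a $4$-cycle, a cube, or $K_{4,4}$.
\end{theorem}

\begin{proof}
Both $Z$ and $\Phi$ multiply over components, so we may consider a connected rotation system with $Z=\Phi$. Its rotations are connected to each other by the parent relation. All of them are short, because the inequality is strict otherwise. Exchanging lower with upper and $\bot$ with $\top$ changes neither $Z$ nor $\Phi$, so the conclusions of Lemma~\ref{lem:short} also hold in reverse.

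Thus every rotation has zero or two parents, and zero or two children. The two parents of a rotation have the same ancestors, so neither is an ancestor of the other. The parents of a rotation are therefore exactly its maximal ancestors. It follows that two rotations with a common child have the same parents. Symmetrically, two rotations with a common parent have the same children. We distinguish three cases.
\begin{itemize}
\item If there is at most one rotation, the graph is a single edge or a $4$-cycle.

\item If there is more than one rotation, but none has both parents and children, then the parent relation forms a cycle of $2k$ rotations for some $k\ge2$. The graph is cubic with $4k$ vertices, so $\Phi=7^{k/2}$. The lower sets correspond to the independent sets of the $2k$-cycle, whose number is $\varphi^{2k}+\varphi^{-2k}$, where $\varphi$ is the golden ratio. Because $\varphi^2<\sqrt7$, the ratio $Z/\Phi$ is strictly decreasing in $k$, and it equals one at $k=2$. So $k=2$, and the graph is cubic and bipartite with eight vertices. It is the cube.

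\item Otherwise, some rotation $\sigma$ has both parents and children. Let $\sigma'$ be the other parent of one of its children. Then $\sigma$ and $\sigma'$ have the same two parents, and hence the same two children. Repeating this argument in both directions arranges all the rotations into at least three layers of two, with each rotation a parent of both rotations in the next layer. Every layer covers the same eight vertices. Each vertex has only four possible neighbors, so there are exactly three layers, and the graph is $K_{4,4}$.\qedhere
\end{itemize}
\end{proof}

\section{Sparse markets}

\subsection{Few stably matchable pairs}
\label{sec:sparse}

\begin{theorem}
\label{thm:sparse}
An instance with $n$ matched pairs and $m$ stably matchable pairs has at most $F(n,m)$ stable matchings, where
\[
F(n,m)=\begin{cases}
4^{(m-n)/4}&\text{if } n\le m\le2n,\\[2pt]
4^{(3n-m)/4}\;7^{(m-2n)/4}&\text{if } 2n\le m\le3n,\\[2pt]
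7^{(4n-m)/4}\;10^{(m-3n)/4}&\text{if } 3n\le m.
\end{cases}
\]
This bound is attained whenever $n$ and $m$ are multiples of four and $n\le m\le4n$.
\end{theorem}

\begin{proof}
Extend $g$ to real arguments by making $\log g$ linear between consecutive integers. The ratios $g(d+1)/g(d)$ do not increase, so $\log g$ is concave. The $2n$ vertices have average degree $m/n$. By Jensen's inequality, $\Phi\le g(m/n)^{n/4}=F(n,m)$, and Theorem~\ref{thm:main} gives the bound.

For tightness, write $m=dn+4k$ with $d\in\{1,2,3\}$ and $0\le k\le n/4$. The disjoint union of $k$ copies of $B_{d+1}$ and $n/4-k$ copies of $B_d$ has $n$ matched pairs, $m$ stably matchable pairs, and $g(d+1)^kg(d)^{n/4-k}=F(n,m)$ stable matchings.
\end{proof}

\begin{corollary}
\label{cor:lists}
Let $d\le4$. If there are at most $n$ students, and each lists at most $d$ residencies, then there are at most $(3d-2)^{n/4}$ stable matchings. This is tight whenever $n$ is a multiple of four.
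\end{corollary}

\begin{proof}
If $n'\le n$ students are matched, then $m\le dn'$. As $F$ is increasing in $m$, the number of stable matchings is at most $F(n',dn')=(3d-2)^{n'/4}$. Disjoint copies of $B_d$ attain the bound.
\end{proof}

The corollary places no restriction on the lists of the residencies. For $d=2$, $3$, and $4$, the maximum grows approximately as $1.414^n$, $1.627^n$, and $1.778^n$.

\begin{corollary}
\label{cor:edges}
An instance with $m$ stably matchable pairs has at most $2^{m/4}$ stable matchings. This is tight whenever $m$ is a multiple of four.
\end{corollary}

\begin{proof}
We have $g(d)\le2^d$ for all $d$, and the degrees sum to $2m$. Disjoint $4$-cycles attain the bound.
\end{proof}

For planar graphs of stably matchable pairs, Euler's formula gives $m\le4n$, and hence at most $10^{n/4}$ stable matchings. For subcubic graphs the bound is $7^{n/4}$, and disjoint cubes show that it remains tight for graphs that are both subcubic and planar.

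\subsection{Residencies with capacities}
\label{sec:capacity}

Now let each residency accept any number of students up to a given capacity, still ranking individual students. The facts in the preliminaries have the following known analogue~\cite{BAM,CMS}. The same students are assigned in every stable assignment. The stable assignments correspond to the downward closed subsets of a partial order of \emph{meta-rotations}. Each meta-rotation is a cycle through distinct students and distinct residencies, and moves each of its students from one residency of the cycle to the next, which the student likes less. Each stably matchable pair either belongs to the student-optimal assignment or is created by a unique meta-rotation. It either belongs to the residency-optimal assignment or is removed by a unique meta-rotation, and its creation precedes its removal in the partial order.

\begin{theorem}
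\label{thm:capacity}
An instance with arbitrary capacities, $n$ assigned students, and $m$ stably matchable student--residency pairs has at most $F(n,m)$ stable assignments. The bounds of Corollaries~\ref{cor:lists} and~\ref{cor:edges} also hold for these instances.
\end{theorem}

\begin{proof}
Make one \emph{seat} for each pair of the student-optimal assignment, and give it to that pair. Process the meta-rotations in a linear extension of their order. Each one removes one pair and creates one pair at each of its residencies; give the new pair the seat of the removed pair. Now replace each stably matchable pair by an edge from its student to its seat.

The resulting bipartite graph has $2n$ vertices and $m$ edges. It is simple, because each student forms at most one pair with each residency. The two optimal assignments become perfect matchings, the meta-rotations become cycles, and together they form a rotation system $P$. Every downward closed set of meta-rotations is a lower set of $P$. So there are at most $Z(P)$ stable assignments. The proofs of Theorem~\ref{thm:sparse} and its corollaries bound $Z(P)$ using only $n$ and $m$, and apply without change.
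\end{proof}

\section{Conclusions and open problems}

We have determined the largest number of stable matchings for instances in which a matched student has, on average, at most four stable partners. In this range, no large instance improves on disjoint copies of the size-four Irving--Leather instance and its truncations.

The next case is lists of length five. Theorem~\ref{thm:sparse} gives an upper bound of $(100/7)^{n/4}<1.945^n$, but by Theorem~\ref{thm:equality} it is not attained. What is the correct growth rate? More ambitiously, are disjoint Irving--Leather instances of size $2^k$ optimal among all instances with lists of length $2^k$? We have shown this for $k\le2$, and a proof for every $k$ would determine the growth rate in Knuth's problem. For short rotations, our argument uses the simplicity of the graph only through Lemma~\ref{lem:triangle}, so further progress would need to exploit it along longer chains of rotations. Finally, for planar graphs of stably matchable pairs, the maximum lies between $7^{n/4}$ and $10^{n/4}$ when $n$ is a multiple of four. Can this gap be closed?

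\begin{thebibliography}{99}

\bibitem{BAM}
V.~Bansal, A.~Agrawal, and V.~S. Malhotra.
Polynomial time algorithm for an optimal stable assignment with multiple partners.
\emph{Theoretical Computer Science} 379:317--328, 2007.

\bibitem{Bregman}
L.~M. Br\'egman.
Some properties of nonnegative matrices and their permanents.
\emph{Soviet Mathematics Doklady} 14:945--949, 1973.

\bibitem{CMS}
C.~Cheng, E.~McDermid, and I.~Suzuki.
A unified approach to finding good stable matchings in the hospitals/residents setting.
\emph{Theoretical Computer Science} 400:84--99, 2008.

\bibitem{Epp}
D.~Eppstein.
The graphs of stably matchable pairs.
arXiv:2010.09230, 2020.

\bibitem{FGK}
F.~V. Fomin, F.~Grandoni, and D.~Kratsch.
A measure \& conquer approach for the analysis of exact algorithms.
\emph{Journal of the ACM} 56(5), 2009.

\bibitem{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
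\emph{American Mathematical Monthly} 69:9--15, 1962.

\bibitem{GI}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
MIT Press, 1989.

\bibitem{IL}
R.~W. Irving and P.~Leather.
The complexity of counting stable marriages.
\emph{SIAM Journal on Computing} 15:655--667, 1986.

\bibitem{Kahn}
J.~Kahn.
Entropy, independent sets and antichains: a new approach to Dedekind's problem.
\emph{Proceedings of the American Mathematical Society} 130:371--378, 2002.

\bibitem{KOW}
A.~R. Karlin, S.~Oveis Gharan, and R.~Weber.
A simply exponential upper bound on the maximum number of stable matchings.
In \emph{Proc.\ 50th ACM Symposium on Theory of Computing}, pages 920--925, 2018.

\bibitem{KWY}
K.~Kawarabayashi, H.~Wada, and M.~Yoneda.
A sub-$3^n$ upper bound on the number of stable matchings.
arXiv:2611.06604, 2026.

\bibitem{Knuth}
D.~E. Knuth.
\emph{Mariages stables et leurs relations avec d'autres probl\`emes combinatoires}.
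Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{PP}
C.~Palmer and D.~P\'alv\"olgyi.
At most $3.55^n$ stable matchings.
In \emph{Proc.\ 62nd IEEE Symposium on Foundations of Computer Science}, pages 217--227, 2021.
See~\cite{KWY} for a correction to the numerical constant.

\bibitem{Thurber}
E.~G. Thurber.
Concerning the maximum number of stable matchings in the stable marriage problem.
\emph{Discrete Mathematics} 248:195--219, 2002.

\end{thebibliography}
\end{document}
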